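\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{A Short Proof of the Generalized Minami Estimate\\ in the Lattice Anderson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the generalized Minami estimate of Bellissard,
Hislop and Stolz and of Graf and Vaghi, for any number of sites, any bounded
selfadjoint background operator, and with the optimal constant. The
determinant to be averaged is the squared volume of a parallelepiped, hence a
product of squared heights. The $k$-th height does not depend on the
potential at the first $k-1$ sites, and its square is at most the imaginary
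part of a diagonal Green's function. The estimate for $n$ sites therefore
follows by applying the elementary one-site estimate $n$ times.
\end{abstract}

\section{Introduction: Eigenvalue Correlations and Minami's Determinant}

In the localized phase of a disordered system, nearby energy levels are
expected to be asymptotically independent. Molchanov \cite{Mo} proved this
for a one-dimensional continuum model. Minami \cite{Mi} proved it for the
Anderson model on $\ZM^d$, the sum of the lattice Laplacian and an
independent, identically distributed potential with bounded density $\rho$.
To obtain a Poisson limit, he had to show that a short energy interval rarely
contains two eigenvalues. He deduced this from the following bound on the
Green's function $G_\Lambda$ of a box $\Lambda$, valid for $x\neq y$ and
$\Im z>0$:
\begin{equation}\label{eq:minami}
\EM\left[\det\begin{pmatrix}
\Im G_\Lambda(x,x;z) & \Im G_\Lambda(x,y;z)\\
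\Im G_\Lambda(y,x;z) & \Im G_\Lambda(y,y;z)
\end{pmatrix}\right]\;\le\;\pi^2\|\rho\|_\infty^2 .
\end{equation}
Klein and Molchanov \cite{KM} later used the same bound to give a proof that
the eigenvalues in the localized phase are simple.

Minami obtained (\ref{eq:minami}) by evaluating a double integral.
Bellissard, Hislop and Stolz \cite{BHS} and, independently, Graf and Vaghi
\cite{GV} extended it to $n\times n$ determinants and to general background
operators, including those with magnetic fields. Both papers use
Kre\u{\i}n's formula to reduce the problem to an $n$-fold integral of
$|\det(\mathrm{diag}(v)-A)|^{-2}$, for a matrix $A$ with positive imaginary
part. The first bounds this integral through a Gaussian representation in
$4n$ auxiliary variables. The second uses an induction on Schur complements,
and it is the simplest earlier proof that we know. Combes, Germinet and Klein
\cite{CGK} subsequently found a direct route to the eigenvalue counting
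estimates. Their method avoids the determinant and does not estimate it.

Here we prove the determinant bound itself, without reducing it to a matrix
integral. The proof rests on one observation: the potential at a site $x$
enters the Schr\"odinger equation only at $x$, so a minimization problem in
which the equation is not imposed at $x$ cannot depend on that potential.
Orthogonalizing the columns of the resolvent produces minimization problems
of exactly this kind.

\subsection{Contents of this Article}

Section~\ref{sec:results} contains the statement of the correlation estimate
and the deduction of the $n$-level Wegner estimate. The correlation estimate
is proved in section~\ref{sec:proof}. Section~\ref{sec:related} records what
else the argument gives and compares it with earlier work. The appendix
recalls the classical formula for a Gram determinant, with its proof.

\section{The Main Results}\label{sec:results}

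Let $H_0$ be any bounded selfadjoint operator on $\ell^2(\ZM^d)$. Its matrix
elements may be complex and need not decay. Let $(V(x))_{x\in\ZM^d}$ be
independent real random variables with a common bounded density $\rho$. For
$\Lambda\subset\ZM^d$, let $P_\Lambda$ be the orthogonal projection onto
$\ell^2(\Lambda)$, and consider
\[
H_\Lambda\;=\;P_\Lambda(H_0+V)P_\Lambda\qquad\text{on }\ell^2(\Lambda).
\]
The set $\Lambda$ may be finite or infinite.\footnote{For infinite $\Lambda$,
the operator $H_\Lambda$ is selfadjoint on the domain of multiplication by
$V$, and this domain is unaffected by changing finitely many values of $V$.
The finitely supported functions form a core for every $V$. Hence the
resolvent is strongly continuous under pointwise convergence of $V$, and the
quantities averaged below are measurable.} For $\Im z>0$ we write
$R=(H_\Lambda-z)^{-1}$ and
$G_\Lambda(x,y;z)=\langle\delta_x|R\,\delta_y\rangle$, where $\delta_x$ is
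the unit vector at $x$. The imaginary part of an operator is
$\Im B=(B-B^*)/2i$.

\subsection{The Correlation Estimate}

For a finite set $\Delta\subset\Lambda$, let
$g_\Delta(z)=P_\Delta RP_\Delta$, regarded as a matrix on $\ell^2(\Delta)$.
The following is the main theorem of \cite{BHS}, where it is Theorem~2.

\begin{theo}\label{th:main}
If $\Im z>0$ and $\Delta\subset\Lambda$ has $n$ elements, then
\begin{equation}\label{eq:main}
\EM\big(\det\{\Im g_\Delta(z)\}\big)\;\le\;\pi^n\|\rho\|_\infty^n .
\end{equation}
\end{theo}

\noindent When $n=2$ and $H_0$ is the Laplacian, this is (\ref{eq:minami}).

\subsection{The $n$-level Wegner Estimate}

The chief consequence of Theorem~\ref{th:main} is \cite[Theorem~4]{BHS}. We
follow the deduction given there, with the characteristic polynomial in place
of exterior powers.

\begin{theo}\label{th:wegner}
Let $\Lambda$ be finite, and let $N_J$ be the number of eigenvalues of
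$H_\Lambda$ in an interval $J$, counted with multiplicity. Then, for every
$n\ge1$,
\[
\PM(N_J\ge n)\;\le\;\EM\binom{N_J}{n}\;\le\;
\frac{\big(\pi\|\rho\|_\infty|J|\,|\Lambda|\big)^n}{n!}\,.
\]
\end{theo}

\noindent{\bf Proof: } The first inequality is clear. For the second we may
assume $0<|J|<\infty$, since the case of a single point follows by
monotonicity in $J$. Let $E$ be the midpoint of $J$ and $z=E+i|J|/2$. The
matrix $B=|J|\,\Im R$ is positive, and each eigenvalue of $H_\Lambda$ in $J$
gives an eigenvalue $b_j\ge1$ of $B$. Computing the coefficient of $t^n$ in
$\det(1+tB)$ from the eigenvalues and from the principal minors, we find
\[
\binom{N_J}{n}\;\le\sum_{j_1<\dots<j_n}b_{j_1}\cdots b_{j_n}
\;=\;|J|^n\sum_{\Delta\subset\Lambda,\;|\Delta|=n}\det\{\Im g_\Delta(z)\}.
\]
The last sum has at most $|\Lambda|^n/n!$ terms, and Theorem~\ref{th:main}
applies to each. \hfill$\Box$

\section{The Correlation Estimate as a Product of One-Site Bounds}
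\label{sec:proof}

Put $\eta=\Im z>0$. Since $R-R^*=(z-\bar z)R^*R$, we have
\begin{equation}\label{eq:gram}
\langle\delta_x|(\Im R)\,\delta_y\rangle
\;=\;\eta\,\langle R\delta_x|R\delta_y\rangle .
\end{equation}
We write $\EM_x$ for the average over $V(x)$ with the rest of the potential
held fixed.

\subsection{One-Site Averaging and Heights}

The first lemma is the standard rank-one average behind Wegner's estimate
(cf.\ \cite{We,SW}).

\begin{lemma}\label{lem:one}
For every $x\in\Lambda$, we have
$\EM_x\big(\Im G_\Lambda(x,x;z)\big)\le\pi\|\rho\|_\infty$.
\end{lemma}

\noindent{\bf Proof: } Let $\phi$ be the vector $R\delta_x$ computed with
$V(x)=0$. By (\ref{eq:gram}), $\Im\phi(x)=\eta\|\phi\|^2>0$. When $V(x)=v$,
we have $(H_\Lambda-z)\phi=(1+v\phi(x))\,\delta_x$, and so
\[
G_\Lambda(x,x;z)=\frac{\phi(x)}{1+v\phi(x)}=\frac1{v-a}\,,
\qquad a=-\frac1{\phi(x)}\,,\quad\Im a>0 .
\]
The imaginary part is $\Im a/|v-a|^2$, which is positive and has integral
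$\pi$ over $v\in\RM$. \hfill$\Box$

\vspace{.3cm}

Now let $\Delta=\{x_1,\dots,x_n\}$ and define the squared heights
\[
h_k\;=\;\eta\;\mathrm{dist}\big(R\delta_{x_k},\,
\mathrm{span}\{R\delta_{x_1},\dots,R\delta_{x_{k-1}}\}\big)^2,
\qquad 1\le k\le n,
\]
where the span is $\{0\}$ for $k=1$.

\begin{lemma}\label{lem:height}
The value of $h_k$ does not depend on $V(x_1),\dots,V(x_{k-1})$, and
$0\le h_k\le\Im G_\Lambda(x_k,x_k;z)$.
\end{lemma}

\noindent{\bf Proof: } By definition, $h_k$ is the minimum of
$\eta\|\psi\|^2$ over the vectors
$\psi=R\big(\delta_{x_k}+\sum_{j<k}c_j\delta_{x_j}\big)$ with $c_j\in\CM$.
Since the $c_j$ are arbitrary, these are exactly the vectors in the domain of
$H_\Lambda$ that satisfy
\begin{equation}\label{eq:free}
\big((H_\Lambda-z)\psi\big)(y)=\delta_{x_k}(y)
\qquad\text{for all }y\in\Lambda\setminus\{x_1,\dots,x_{k-1}\}.
\end{equation}
The equation at $y$ involves the potential only through $V(y)$, so
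$V(x_1),\dots,V(x_{k-1})$ do not occur in (\ref{eq:free}). This proves the
first claim. For the second, take $\psi=R\delta_{x_k}$ and use
(\ref{eq:gram}). \hfill$\Box$

\subsection{Proof of Theorem~\ref{th:main}}\label{ssec:end}

By (\ref{eq:gram}), $\Im g_\Delta(z)$ is the Gram matrix of the vectors
$\sqrt\eta\,R\delta_{x_k}$. A Gram determinant is the product of the squared
heights (see section~\ref{sec:gram}), so
\begin{equation}\label{eq:product}
\det\{\Im g_\Delta(z)\}\;=\;h_1h_2\cdots h_n .
\end{equation}
The two lemmas show that $\EM_{x_k}(h_k)\le\pi\|\rho\|_\infty$ and that
$h_{k+1},\dots,h_n$ do not depend on $V(x_k)$. All factors being nonnegative,
\[
\EM(h_k\cdots h_n)\;=\;\EM\big(\EM_{x_k}(h_k)\;h_{k+1}\cdots h_n\big)
\;\le\;\pi\|\rho\|_\infty\;\EM(h_{k+1}\cdots h_n),
\]
where the empty product is $1$. Applying this for $k=1,\dots,n$ gives
(\ref{eq:main}). \hfill$\Box$

\section{Extensions of the Correlation Estimate and Related Results}
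\label{sec:related}

\subsection{General Potentials and Sharpness of the Constant}

Lemma~\ref{lem:height} and (\ref{eq:product}) are deterministic. The
distribution of the potential matters only for the one-site average, so
neither independence nor a density is essential.

\begin{coro}\label{cor:general}
Let $V$ be any real random potential, and let $\mu_x$ be the conditional law
of $V(x)$ given $(V(y))_{y\ne x}$. Fix $\eta>0$, and suppose that there are
constants $m_x$ such that, almost surely,
\[
\sup_{E\in\RM}\int_\RM\frac{\eta\;\mu_x(dv)}{(v-E)^2+\eta^2}\;\le\;m_x,
\qquad x\in\Delta .
\]
Then $\EM(\det\{\Im g_\Delta(z)\})\le\prod_{x\in\Delta}m_x$ whenever
$\Im z=\eta$.
\end{coro}

\noindent{\bf Proof: } In the proof of Lemma~\ref{lem:one} we have
$\Im a=\eta\|\phi\|^2/|\phi(x)|^2\ge\eta$. By the semigroup property of the
Poisson kernel, $\Im a/|v-a|^2$ is then an average of translates of
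$\eta/(v^2+\eta^2)$. Its integral against $\mu_x$ is therefore at most $m_x$.
Now repeat section~\ref{ssec:end}, reading $\EM_x$ as a conditional
expectation. \hfill$\Box$

\vspace{.3cm}

The constant in Theorem~\ref{th:main} cannot be lowered for any $\rho$.
Indeed, for $H_0=0$ and $z=E+i\eta$, the left side of (\ref{eq:main}) equals
\[
\left(\int_\RM\frac{\eta\,\rho(v)\,dv}{(v-E)^2+\eta^2}\right)^n,
\]
which tends to $\pi^n\rho(E)^n$ as $\eta\downarrow0$, for almost every $E$.

\subsection{Earlier Proofs of Theorem~\ref{th:main}}

The central step of both \cite{BHS} and \cite{GV} amounts to the inequality
\begin{equation}\label{eq:matrix}
\int_{\RM^n}\det\big\{\Im(\mathrm{diag}(v)-A)^{-1}\big\}\,dv\;\le\;\pi^n
\end{equation}
for $n\times n$ matrices $A$ with $\Im A>0$. We have not used
(\ref{eq:matrix}), but section~\ref{sec:proof} proves it as well. For
$R=(\mathrm{diag}(v)-A)^{-1}$ one has $\Im R=R^*(\Im A)R$. It thus suffices
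to replace $\eta\langle\,\cdot\,|\,\cdot\,\rangle$ by the inner product
$\langle\,\cdot\,|(\Im A)\,\cdot\,\rangle$, and $\EM_x$ by the Lebesgue
integral.

The closest earlier argument is that of Graf and Vaghi. They pass from
(\ref{eq:main}) to (\ref{eq:matrix}) by Kre\u{\i}n's formula, after checking
that compression and the map $C\mapsto-C^{-1}$ preserve positivity of the
imaginary part. They write the integrand as a quotient of determinants, find
its dependence on $v_n$ by a row expansion and Cramer's rule, and integrate
over $v_n$. They then apply the inequality $\det C\le c_{nn}\det\widehat C$,
where $C>0$ and $\widehat C$ omits the last row and column. Finally, a Schur
complement restores the form (\ref{eq:matrix}) in dimension $n-1$.

Our proof shares two features with theirs. The variables are integrated one
at a time, by the same scalar integral. Also, the bound of a height by an
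edge in Lemma~\ref{lem:height} is the geometric fact behind their determinant
inequality. The reduction to a matrix integral, the determinant computations
and the Schur complement are all replaced by the description (\ref{eq:free})
of the heights. Because of it, the exact factorization (\ref{eq:product}) is
already triangular in the random variables, and one never needs a formula for
the determinant as a function of the potential.

The plan of splitting off one diagonal matrix element, and making the
remaining factor independent of the potential at that site, also appears in
the work of Combes, Germinet and Klein \cite{CGK}. They carry it out for
spectral projections, using rank-one interlacing and a resampled potential.
In this way they obtain Theorem~\ref{th:wegner} with a better constant,
without the factor $\pi^n$. Factoring a determinant into successive heights
is a familiar device for random matrices with independent rows; see, for
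example, \cite{NV}. The columns of the resolvent are not independent, and
Lemma~\ref{lem:height} is what takes the place of independence here.

\section{Appendix: The Gram Determinant Formula}\label{sec:gram}

Let $u_1,\dots,u_n$ be vectors in a complex Hilbert space, and let $w_k$ be
the component of $u_k$ orthogonal to $u_1,\dots,u_{k-1}$. Then
$u_k=\sum_{j\le k}T_{jk}w_j$ for a triangular matrix $T$ with ones on the
diagonal. The $w_k$ are mutually orthogonal, so the Gram matrix of the $u_k$
is $T^*\,\mathrm{diag}(\|w_1\|^2,\dots,\|w_n\|^2)\,T$. Since $\det T=1$,
\[
\det\big(\langle u_j|u_k\rangle\big)_{j,k=1}^n
\;=\;\prod_{k=1}^n\|w_k\|^2
\;=\;\prod_{k=1}^n
\mathrm{dist}\big(u_k,\mathrm{span}\{u_1,\dots,u_{k-1}\}\big)^2 .
\]

\begin{thebibliography}{9}

\bibitem{BHS} J.~V.~Bellissard, P.~D.~Hislop, G.~Stolz,
{\it Correlation estimates in the Anderson model},
J.\ Stat.\ Phys.\ {\bf 129} (2007), 649--662. Theorem numbers refer to the
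preprint arXiv:math-ph/0703058.

\bibitem{CGK} J.-M.~Combes, F.~Germinet, A.~Klein,
{\it Generalized eigenvalue-counting estimates for the Anderson model},
J.\ Stat.\ Phys.\ {\bf 135} (2009), 201--216; arXiv:0804.3202.

\bibitem{GV} G.~M.~Graf, A.~Vaghi,
{\it A remark on the estimate of a determinant by Minami},
Lett.\ Math.\ Phys.\ {\bf 79} (2007), 17--22; arXiv:math-ph/0604033.

\bibitem{KM} A.~Klein, S.~Molchanov,
{\it Simplicity of eigenvalues in the Anderson model},
J.\ Stat.\ Phys.\ {\bf 122} (2006), 95--99; arXiv:math-ph/0503061.

\bibitem{Mi} N.~Minami,
{\it Local fluctuation of the spectrum of a multidimensional Anderson tight
binding model}, Commun.\ Math.\ Phys.\ {\bf 177} (1996), 709--725.

\bibitem{Mo} S.~A.~Molchanov,
{\it The local structure of the spectrum of the one-dimensional
Schr\"odinger operator}, Commun.\ Math.\ Phys.\ {\bf 78} (1981), 429--446.

\bibitem{NV} H.~H.~Nguyen, V.~Vu,
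{\it Random matrices: law of the determinant},
Ann.\ Probab.\ {\bf 42} (2014), 146--167; arXiv:1112.0752.

\bibitem{SW} B.~Simon, T.~Wolff,
{\it Singular continuous spectrum under rank one perturbations and
localization for random Hamiltonians},
Comm.\ Pure Appl.\ Math.\ {\bf 39} (1986), 75--90.

\bibitem{We} F.~Wegner,
{\it Bounds on the density of states in disordered systems},
Z.\ Phys.\ B {\bf 44} (1981), 9--15.

\end{thebibliography}

\end{document}
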